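\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\bH}{\mathbf H}\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}\newcommand{\bc}{\mathbf c}
\newcommand{\hR}{\widehat{\mathcal R}}\newcommand{\hF}{\widehat F}
\newcommand{\tQ}{\widetilde Q}\newcommand{\tS}{\widetilde S}
\newcommand{\tD}{\widetilde D}\newcommand{\oP}{\overline P}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
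\newcommand{\vev}[1]{\langle #1\rangle_\Omega}
\newcommand{\eps}{\epsilon}\newcommand{\Ran}{\operatorname{Ran}}

\title{The Continuous Renormalization Flow\\ at Critical Infrared Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bach, Ballesteros and Fr\"ohlich turned the spectral renormalization of
operators on Fock space into a flow in continuous time. Their theorem requires
interaction kernels of order $|k|^{-1/2+\mu/2}$ with $\mu>0$. We construct the
flow at the critical value $\mu=0$, where the interaction is marginal. We assume
more smoothness than they do, but no symmetry and no self-adjointness. After a
wave function renormalization, every orbit approaches the orbit of a van Hove
Hamiltonian exponentially fast. If the renormalized couplings have infrared
limits, attained at a power rate, the orbit converges to a fixed point, which in
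general is not free. As a consequence, we find the singularity of the resolvent
at the ground state energy or resonance, including its anomalous exponent, and a
necessary and sufficient condition for that point to be an eigenvalue. For
$\mu>0$ we replace the known decay rate $e^{-\mu s/4}$ by the optimal rate
$e^{-\mu s/2}$.
\end{abstract}

\section{Introduction}

\subsection{Background and Statement of the Problem}

The spectral renormalization group of Bach, Fr\"ohlich and Sigal \cite{BFS}
locates thresholds of massless field theories by repeatedly removing states of
high field energy and rescaling. In \cite{BBF} this iteration was replaced by a
flow $(\bH_s)_{s\ge0}$ with the semigroup property. The main theorem there
concerns small interactions whose kernels are bounded by $|k|^{-1/2+\mu/2}$ in
each boson momentum, with $\mu>0$. It states that the flow exists for all times
and that the interacting part of $\bH_s$ is $O(e^{-\mu s/4})$.

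The physical coupling of matter to a massless field has $\mu=0$. At this value
the terms linear in creation and annihilation operators are invariant under
scaling. Nothing contracts them, and each renormalization step adds a correction
to them. The problem is to show that these corrections do not accumulate, and
to find out where the flow goes.

\subsection{Summary of the Main Results}

\paragraph{The Operators.}
Let $\cF$ be the symmetric Fock space over $L^2(\RR^3)$, with vacuum $\Omega$
and field energy $H_f$. Put $\cF_\sigma=\Ran 1_{[0,\sigma]}(H_f)$ and
$\vev X=\la\Omega,X\Omega\ra$. We work on $\cH=\CC^N\otimes\cF$ and identify
$\cF$ with its first component. The setting of \cite{BBF} is $N=1$. Let $\cH_+$
be the form domain of $H_f$, with norm $\|\psi\|_+=\|(1+H_f)^{1/2}\psi\|$, and
let $\cH_-$ be its dual. Fix a matrix $A=0\oplus A'$ on $\CC\oplus\CC^{N-1}$
such that the spectrum of $A'$ has distance at least $1$ from $(-\infty,0]$. We
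study families of operators from $\cH_+$ to $\cH_-$ of the form
\begin{equation}\label{H}
H(z,r)=A+z+r+H_f+U(z,r),\qquad |z|<1,\quad 0\le r\le1 .
\end{equation}
The operator of interest is $H(z)=H(z,0)$. In examples, $H(z,r)$ is obtained from
it by replacing $H_f$ by $H_f+r$. The commutator $D_kU$ is defined by the
pull-through formula
\[
a(k)U(z,r)=U(z,r+|k|)\,a(k)+|k|^{-1/2}D_kU(z,r),
\]
and $\tD_kU$ is defined in the same way with $a^*(k)$. The family is called
\emph{admissible of size $\eps$} if $U$ and its first two derivatives and
commutators are bounded by $\eps$. The second derivative in $r$ may be replaced
by a H\"older condition of order $\theta$; see Definition \ref{adm}. We do not
require $D_kU$ to vanish as $k\to0$. This is the case $\mu=0$.

\paragraph{The Rescaled Feshbach--Schur Map.}
Let $P_\sigma$ be the orthogonal projection onto $\cF_\sigma$ and
$\oP_\sigma=1-P_\sigma$. Let $\Gamma_s$ be the unitary dilation with
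$\Gamma_sH_f\Gamma_s^*=e^{-s}H_f$. Whenever the inverse exists, we set
\[
F_\sigma(H)=P_\sigma HP_\sigma-P_\sigma H\oP_\sigma(\oP_\sigma H\oP_\sigma)^{-1}
\oP_\sigma HP_\sigma,\qquad
\hR_s(H)=e^s\,\Gamma_sF_{e^{-s}}(H)\Gamma_s^* .
\]

\paragraph{Main Results.}
Fix $0<\nu<\theta\le1$. There are constants $\eps_0,K>0$, depending only on
$A,\theta,\nu$, such that the next three theorems hold for every admissible
family of size $\eps\le\eps_0$.

\begin{theorem}[Global Flow]\label{T1}
There are complex numbers $E$, $\be_s$ and $\bZ_s\ne0$, with
\[
|E|\le K\eps,\qquad |\be_s-E|\le K\eps e^{-s},\qquad
\big|\log|\bZ_s|\big|\le K\eps(1+s),
\]
such that
\[
\bH_s(z):=\bZ_s^{-1}\,\hR_s\big(H(\be_s+e^{-s}z)\big)
\]
is defined for all $s\ge0$ and $|z|<1/4$. It satisfies
\[
\vev{\bH_s(z)}=z+O(z^2),\qquad \|\bH_s(z)-z-H_f\|\le K\eps .
\]
On the union of these orbits there is a semigroup $(\Phi_t)_{t\ge0}$ with
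$\Phi_t(\bH_s)=\bH_{s+t}$.
\end{theorem}

The construction also produces a linear functional $\omega$ with $\omega(1)=1$
(Theorem \ref{iter}). It plays the role of the ground state expectation, and it
exists even if there is no ground state. The renormalized parameters are
\begin{equation}\label{data}
b=\omega(\partial_zH),\quad c=\omega(\partial_rH),\quad
q(k)=\omega(D_kU),\quad \tilde q(k)=\omega(\tD_kU)\qquad(|k|\le1).
\end{equation}
The numbers $|b-1|$, $|c-1|$, $|q(k)|$, $|\tilde q(k)|$ are at most $2\eps$. We
extend $q,\tilde q$ by zero and define the van Hove family
\begin{equation}\label{vH}
V(z,r)=bz+c(r+\mathsf L),\qquad
\mathsf L=\int|k|\,\big(a^*(k)+\tilde f(k)\big)\big(a(k)+f(k)\big)\,dk,
\end{equation}
where $f=c^{-1}|k|^{-3/2}q$ and $\tilde f=c^{-1}|k|^{-3/2}\tilde q$. Let $\bV_s$
be its flow.

\begin{theorem}[Infrared Limit]\label{T2}
\begin{itemize}
\item[(a)] $\|\bH_s(z)-\bV_s(z)\|\le K\eps e^{-\nu s}$ for $s\ge0$ and $|z|<1/4$.
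\item[(b)] Suppose that, for some functions $q_0,\tilde q_0$ on $S^2$ and some
$0<\beta\le\nu$,
\begin{equation}\label{lim}
|q(k)-q_0(k/|k|)|+|\tilde q(k)-\tilde q_0(k/|k|)|=O(|k|^\beta).
\end{equation}
Then $\bH_s=\bH_\infty+O(e^{-\beta s})$, where $\bH_\infty$ is a fixed point of
the flow that depends only on $b,c,q_0,\tilde q_0$. It is a function of $H_f$ if
and only if $q_0=\tilde q_0=0$ almost everywhere.
\end{itemize}
\end{theorem}

Put $\Sigma=\{z:0<|z|\le1/4,\ |\arg z|\le3\pi/4\}$ and
\begin{equation}\label{m}
\Psi(t)=\int f(k)\tilde f(k)\,(1-e^{-t|k|})\,dk,\qquad
\mathfrak m(\zeta)=\int_0^\infty e^{-\zeta t-\Psi(t)}\,dt .
\end{equation}
The function $\mathfrak m$ continues analytically to $|\arg\zeta|<5\pi/6$.

\begin{theorem}[The Threshold]\label{T3}
\begin{itemize}
\item[(a)] $H(E+z)$ is invertible for $z\in\Sigma$, and $H(E)$ is not invertible.
For some $C_H\ne0$,
\[
\vev{H(E+z)^{-1}}=C_H\,\mathfrak m(bz/c)\,\big(1+O(|z|^\nu)\big),\qquad z\in\Sigma .
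\]
If \eqref{lim} holds, then for some $C_H'\ne0$,
\[
\vev{H(E+z)^{-1}}=C_H'\,z^{\gamma-1}\big(1+O(|z|^\beta)\big),\qquad
\gamma=c^{-2}\int_{S^2}q_0\tilde q_0 .
\]
\item[(b)] $H(E)$ has a nonzero null vector if and only if
$\int_{|k|\le1}|q(k)|^2|k|^{-3}dk<\infty$. The null space is then one-dimensional.
\end{itemize}
\end{theorem}

We now turn to operators of the form studied in \cite{BBF}, with their sharp
initial cutoff scaled to $1$. These are the operators
$H(z)=z+H_f+P_1W(z)P_1$ on $\cF_1$ with
\begin{equation}\label{W}
W(z)=\sum_{m+n\ge0}\int a^*(k_1)\cdots a^*(k_m)\,
\frac{v_{m,n}(z;H_f;k_1,\dots,k_{m+n})}{(|k_1|\cdots|k_{m+n}|)^{1/2}}\,
a(k_{m+1})\cdots a(k_{m+n})\,dk .
\end{equation}
The kernels are holomorphic in $|z|<1/2$ and symmetric in each of the two groups
of momenta.

\begin{theorem}[Operators Given by Kernels]\label{T4}
\begin{itemize}
\item[(a)] Let the $v_{m,n}(z;r;k)$ be $C^2$ in $r$ and the $|k_i|$, with
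\[
|v_{m,n}|,\quad|\partial_rv_{m,n}|,\quad|\partial_r^2v_{m,n}|,\quad
|k_i|\,|\partial_{|k_i|}v_{m,n}|\ \le\ \eps\,\xi^{m+n}.
\]
If $\eps$ and $\xi$ are small, there is an admissible family $H'$, with
$N=\theta=1$ and size $O(\eps)$, such that
$\hR_{s+\log8}(H(z/8))=\hR_s(H'(z))$ for $s\ge0$ and $|z|<1$. One side is defined
exactly when the other is. Hence Theorems \ref{T1}--\ref{T3} describe the flow of
$H$ from time $\log8$ on, as well as its resolvent and its null space.
\item[(b)] Under exactly the hypotheses of \cite[Theorem I.2]{BBF}, with $\mu>0$,
the interacting part of the flow constructed there obeys
$\|\mathbf W_s\|\le Ce^{-\mu s/2}$. The exponent is optimal.
\end{itemize}
\end{theorem}

As an application, let $H_{\rm at}$ and $B$ be Hermitian matrices, and let
$\mathcal E_0$ be a simple eigenvalue of $H_{\rm at}$ with unit eigenvector
$\varphi$. Consider the spin-boson Hamiltonian, dilated by an angle
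$0<\vartheta<\pi/4$:
\[
\mathsf H=H_{\rm at}+e^{-i\vartheta}\Big(H_f+\mathsf g\,B\otimes\int|k|^{-1/2}
\exp\big(-e^{-2i\vartheta}k^2/\Lambda^2\big)\big(a^*(k)+a(k)\big)dk\Big).
\]

\begin{corollary}[Resonances]\label{SB}
There are holomorphic functions $\mathcal E(\mathsf g)$ and $\mathcal B(\mathsf g)$
near $\mathsf g=0$, with $\mathcal E(0)=\mathcal E_0$ and
$\mathcal B(0)=\la\varphi,B\varphi\ra$, such that
\[
\la\varphi\otimes\Omega,(\mathsf H-w)^{-1}\varphi\otimes\Omega\ra\sim
\mathrm{const}\cdot(\mathcal E-w)^{-1+4\pi\mathsf g^2\mathcal B^2}
\]
as $w\to\mathcal E$ with $e^{i\vartheta}(\mathcal E-w)\in\Sigma$. The constant is
not zero. The point $\mathcal E$ is an eigenvalue of $\mathsf H$ if and only if
$\mathsf g\mathcal B(\mathsf g)=0$.
\end{corollary}

\subsection{Comparison with Earlier Work}

The flow of \cite{BBF} was extended to the smooth Feshbach--Schur map by Bach,
Ballesteros and Geisler \cite{BBG}, again for $\mu>0$. At $\mu=0$ we know of three
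kinds of results.
\begin{itemize}
\item A symmetry may remove the marginal terms. For the spin-boson model with
off-diagonal coupling, ground states were constructed in this way by Hasler and
Herbst \cite{HH}; see also \cite{BBKM,HHS}. Resonances of that model were
constructed by Reker \cite{R}. Corollary \ref{SB} allows every coupling matrix.
\item Marginal terms are present for a freely moving electron. Chen \cite{C1,C2}
controlled them by Ward--Takahashi identities and by identities that relate
different scales. This is the closest precedent for our work, and the idea of
comparing marginal quantities that are renormalized in the same way is due to
him. In the introduction of \cite{C1} he raises the question of convergence to an
interacting fixed point. Theorem \ref{T2} answers that question for the class
\eqref{H}. It does not cover his model, which also involves the field momentum.
\item For self-adjoint Nelson-type models, other methods give dressed ground
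states \cite{F,P}, analyticity of the ground state energy \cite{AH}, and absence
of ground states in Fock space \cite{AHH,DG}. Theorem \ref{T3} also covers
resonances, and it determines the singularity of the resolvent.
\end{itemize}
Van Hove Hamiltonians are exactly solvable \cite{D}, and for them the exponent
$\gamma$ is classical. What we prove is that they govern the whole class.

The main step is Lemma \ref{fact}. It shows that, at low energies, every regular
observable $X$ acts like the number $\omega(X)$. The marginal couplings and the
coefficients of $z$ and $H_f$ are therefore multiplied by the same divergent
factor $\bZ_s$, and their ratios converge. The iteration uses no Wick expansion.

\begin{remark}
The factor $\bZ_s$ is needed: under \eqref{lim}, Theorem \ref{T3} and Lemma
\ref{res} give $|\bZ_s|\asymp e^{s\operatorname{Re}\gamma}$. The value $\mu=0$
cannot be lowered; see Remark \ref{neg}. At $\mu=0$ we use more smoothness of the
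kernels than \cite{BBF} uses for $\mu>0$. We do not discuss the formal
differential equation proposed there.
\end{remark}

\subsection{Plan of the Paper}

Section \ref{S2} defines the operators and bounds an operator by its commutators.
Section \ref{S3} collects identities for the Feshbach--Schur map. One
renormalization step is analyzed in Section \ref{S4} and iterated in Section
\ref{S5}. Theorems \ref{T1}--\ref{T3} and Corollary \ref{SB} are proved in Section
\ref{S6}, and Theorem \ref{T4} in Section \ref{S7}.

\section{The Space of Operators}\label{S2}

\subsection{Definitions}

For a sequence $\psi=(\psi^{(n)})$ of symmetric functions, the sequence
$(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$ is defined for almost every
$k$. All operator families are assumed strongly measurable in their parameters.

Let $X(r)$ be bounded operators between two of the spaces $\cH_\pm$. We say that
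$X$ has the \emph{commutator} $D_kX$ if, for all $r$ and $\psi$,
\begin{equation}\label{PT}
a(k)X(r)\psi=X(r+|k|)\,a(k)\psi+|k|^{-1/2}D_kX(r)\psi .
\end{equation}
This is required for almost every $k$ such that $r+|k|\le1$ and $a(k)\psi$ lies in
the space on which $X$ acts. We put $\tD_kX=(D_kX^*)^*$. Functions of $H_f+r$ have
zero commutators, and
\[
D_k(XY)(r)=D_kX(r)\,Y(r)+X(r+|k|)\,D_kY(r).
\]
The relation \eqref{PT} is preserved under norm limits of $X$ and $D_kX$, as one
sees along a subsequence that converges almost everywhere. If a family also
depends on a cutoff $\sigma$, the shift $r\to r+|k|$ is always accompanied by
$\sigma\to\sigma-|k|$, for $|k|\le\sigma$. With this convention $P_\sigma$ has
zero commutators.

\begin{definition}\label{obs}
An \emph{observable} is a family $X(z,r):\cH_+\to\cH_-$, holomorphic in $|z|<1$,
for which the following are bounded uniformly in $z$, $r\in[0,1]$ and $|k|\le1$:
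the norms of $X$, $D_kX$ and $\tD_kX$, and the H\"older constant of order $\theta$
of $r\mapsto X(z,r)$. The least common bound is denoted by $\|X\|_*$.
\end{definition}

\begin{definition}\label{adm}
The family \eqref{H} is \emph{admissible of size $\eps$} if $U$ is continuously
differentiable in $r$ and if $U$, $\partial_zU$, $\partial_rU$, $D_kU$ and
$\tD_kU$ $(|k|\le1)$ are observables of norm at most $\eps$. The observables $1$,
$\partial_zH$, $\partial_rH$, $D_kU$ and $\tD_kU$ are called its \emph{vertices}.
\end{definition}

The family \eqref{vH} is admissible of size $O(\eps)$, because
$\|a(h)\psi\|\le\||k|^{-1/2}h\|\,\|H_f^{1/2}\psi\|$. Its vertices are the numbers
$1,b,c,q(k),\tilde q(k)$.

\subsection{The Basic Estimate}

The proof of the next lemma orders the bosons by their energy. It is modeled on
the representation of Fock space martingales as stochastic integrals \cite{PS}.

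\begin{lemma}\label{rec}
Let $Y(u)$, $0\le u\le\sigma$, be uniformly bounded operators on $\cF_{\sigma-u}$.
Suppose that, for $|k|\le\sigma-u$, they have commutators $D_kY(u)$ and
$\tD_kY(u)$ of norm at most $M$. Then
\[
\|Y(0)\|\le\sup_u|\vev{Y(u)}|+8\sigma M .
\]
\end{lemma}

\begin{proof}
Put $y(u)=\vev{Y(u)}$. After subtracting $y(u+H_f)$ we may assume $y=0$. Let
$\Pi_t$ project onto the states that contain no boson of energy less than $t$, and
write $\phi_k=\Pi_{|k|}a(k)\phi$. Singling out the softest boson gives
\begin{equation}\label{soft1}
\la\phi,(\Pi_t-\Pi_{t'})\psi\ra=\int_{t\le|k|<t'}\la\phi_k,a(k)\psi\ra\,dk,\qquad
\la\phi,H_f\phi\ra=\int\la\phi_k,(H_f+|k|)\phi_k\ra\,dk .
\end{equation}
Let $\phi,\psi\in\cF_{\sigma-u}$ have finitely many particles. For $t<t'$ and
$Y=Y(u)$,
\[
\la\Pi_t\phi,Y\Pi_t\psi\ra-\la\Pi_{t'}\phi,Y\Pi_{t'}\psi\ra
=\la(\Pi_t-\Pi_{t'})\phi,Y\Pi_t\psi\ra+\la Y^*\Pi_{t'}\phi,(\Pi_t-\Pi_{t'})\psi\ra .
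\]
Apply \eqref{soft1} and \eqref{PT} to both terms on the right, noting that
$a(k)\Pi_{t'}=0$ for $|k|<t'$. Sum over a partition of $[0,\sigma-u]$ and let its
mesh tend to zero. The projection $\Pi_t$ is strongly continuous in $t$, and
$\Pi_{\sigma-u}\phi\in\CC\Omega$. Dominated convergence therefore gives
\begin{equation}\label{CO}
\la\phi,Y(u)\psi\ra=\int\Big[\la\phi_k,Y(u+|k|)\psi_k\ra
+\frac{\la\phi_k,D_kY\,\Pi_{|k|}\psi\ra+\la\Pi_{|k|}\phi,\tD_kY\,\psi_k\ra}{|k|^{1/2}}
\Big]dk .
\end{equation}
Put $\mathcal N_t(\phi)=\la\phi,(H_f+\sigma-t)\phi\ra$. For $\phi\in\Ran\Pi_t$,
\eqref{soft1} and Fubini's theorem yield
\begin{equation}\label{Nt}
\mathcal N_t(\phi)=\int_{t\le|k|\le\sigma}\Big[\mathcal N_{|k|}(\phi_k)
+|k|\,\|\phi_k\|^2+\frac{\|\Pi_{|k|}\phi\|^2}{4\pi|k|^2}\Big]dk .
\end{equation}
We claim that, for all $u,t\in[0,\sigma]$ and $\phi,\psi\in\Ran\Pi_t$,
\[
|\la\phi,Y(u)\psi\ra|\le\sqrt\pi\,M\,\big(\mathcal N_t(\phi)+\mathcal N_t(\psi)\big).
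\]
We use induction on the maximal particle number. For multiples of $\Omega$ the
left side is zero. In \eqref{CO}, bound the first term by the induction
hypothesis. Bound the other two by
$|k|^{-1/2}xx'\le\sqrt\pi\,(|k|x^2+x'^2/(4\pi|k|^2))$. Then \eqref{Nt} gives the
claim. For $t=u=0$ it implies $\|Y(0)\|\le4\sqrt\pi\,\sigma M$.
\end{proof}

\section{The Feshbach--Schur Map}\label{S3}

In Sections \ref{S3}--\ref{S5}, $C$ denotes constants that depend only on
$A,\theta,\nu$, and $O(x)$ is a quantity of norm at most $Cx$.

Write $G_\sigma=\oP_\sigma(\oP_\sigma H\oP_\sigma)^{-1}\oP_\sigma$,
$F_\sigma=F_\sigma(H)$, and
\[
Q_\sigma=1-G_\sigma H=P_\sigma-G_\sigma HP_\sigma,\qquad
\tQ_\sigma=1-HG_\sigma=P_\sigma-P_\sigma HG_\sigma .
\]
Then $F_\sigma=HQ_\sigma=\tQ_\sigma H$. If $G_\tau$ exists, the block inversion
formula (see \cite[Theorem II.1]{BFS}) says that $H$ is invertible exactly when
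$F_\tau$ is, and that
\begin{equation}\label{inv}
H^{-1}=G_\tau+Q_\tau F_\tau^{-1}\tQ_\tau .
\end{equation}
Let $\sigma\le\tau$ and apply this to $\oP_\sigma H\oP_\sigma$. We find that
$G_\sigma$ exists exactly when the compression of $F_\tau$ to
$\Ran(P_\tau-P_\sigma)$ has an inverse $g$. With $S=P_\sigma-gF_\tau P_\sigma$ and
$\tS=P_\sigma-P_\sigma F_\tau g$, we then have
\begin{equation}\label{comp}
G_\sigma=G_\tau+Q_\tau g\tQ_\tau,\qquad Q_\sigma=Q_\tau S,\qquad
\tQ_\sigma=\tS\tQ_\tau,\qquad F_\sigma=\tS F_\tau S=F_\sigma(F_\tau).
\end{equation}

From now on $H$ is admissible of small size $\eps$, and $|z|\le3/4$. If
$\sigma\le1\le\sigma+r$, the operator $G_\sigma(z,r)$ for $U=0$ has norm at most
$C$ from $\cH_-$ to $\cH_+$. For general $U$ a Neumann series then shows that
$G_\sigma(z,r)$ exists and that
\begin{equation}\label{zero}
G_\sigma=O(1),\qquad Q_\sigma,\ \tQ_\sigma=P_\sigma+O(\eps),\qquad
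F_\sigma=z+r+H_f+O(\eps).
\end{equation}
We always measure $Q_\sigma$ as a map into $\cH_+$, and $\tQ_\sigma$ as a map on
$\cH_-$.

\begin{lemma}\label{der}
For $\partial\in\{\partial_z,\partial_r,D_k,\tD_k\}$,
\[
\partial G=-G\,\partial H\,G,\qquad\partial Q=-G\,\partial H\,Q,\qquad
\partial\tQ=-\tQ\,\partial H\,G,\qquad\partial F=\tQ\,\partial H\,Q,
\]
provided the operators on the right exist. For $D_k$, the factor to the left of
$\partial H$ is taken at $(\sigma-|k|,r+|k|)$. For $\tD_k$, this applies to the
factor on the right.
\end{lemma}

\begin{proof}
The last three identities follow from the first by the product rule. The first is
the resolvent identity if $\partial=\partial_z$ or $\partial_r$. The case of
$\tD_k$ follows from that of $D_k$ by taking adjoints.

For $D_k$ and $\sigma=1$, apply the product rule to the Neumann series. For
$\sigma<1$, let $\varphi=G_\sigma\psi$, and consider $k$ with $a(k)\psi\in\cH_-$.
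Since $\varphi=G_1\psi+(1-G_1H)P_1\varphi$, the case $\sigma=1$ shows that
$a(k)\varphi\in\cH_+$. We may therefore apply \eqref{PT} to the equation
$\oP_\sigma H\varphi=\oP_\sigma\psi$. This gives
\[
\oP_{\sigma-|k|}\big[H(z,r+|k|)a(k)\varphi+|k|^{-1/2}D_kU\varphi-a(k)\psi\big]=0 .
\]
Since $a(k)\varphi\in\Ran\oP_{\sigma-|k|}$, we can solve for $a(k)\varphi$. The
result is the first identity.
\end{proof}

\section{Analysis of One Renormalization Step}\label{S4}

\subsection{Notation}

Let $0<\lambda\le1/4$ and $\rho_n=\lambda^n$. Constants denoted by $K$ may depend
on $\lambda$ as well as on $A,\theta,\nu$. Constants denoted by $C$ do not depend
on $\lambda$. Neither depends on $n$, $\eps$, or on a further parameter $\eta>0$.
We take $\eta$ so small that each product $K\eta$ below is at most $1/100$.

Suppose that numbers $e_n$ and $Z_n\ne0$ are given. We put
$\hF=(\rho_nZ_n)^{-1}F_\sigma(z,r)$ and
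\begin{align*}
\{X\}&=Z_n^{-1}\,\tQ_{\sigma_1}(z,r_1)\,X(z,r_2)\,Q_{\sigma_3}(z,r_3),\\
\{X,Y\}&=\rho_nZ_n^{-1}\,\tQ_{\sigma_1}(z,r_1)\,X(z,r_2)\,G_{\sigma_3}(z,r_3)\,
Y(z,r_4)\,Q_{\sigma_5}(z,r_5).
\end{align*}
The parameters $\sigma_i,r_i$ are independent of one another. A subscript $n$ or a
prime indicates their range:
\begin{itemize}
\item[] \emph{Level $n$} (subscript $n$): $|z-e_n|<\frac12\rho_n$,\quad
$\sigma_i=\rho_n$,\quad $0\le r_i\le\rho_n$.
\item[] \emph{Step range} (prime): $|z-e_n|<\frac34\rho_{n+1}$,\quad
$0\le\sigma_i\le\rho_{n+1}\le\sigma_i+r_i$,\quad $0\le r_i\le2\rho_{n+1}$.
\end{itemize}
Norms include the supremum over the range in question. The \emph{base point} of
level $n$ is $z=e_n$, $r_i=0$.

\begin{definition}
Level $n$ is \emph{defined} if the disc $|z-e_n|<\rho_n/2$ lies in $|z|\le3/4$, if
$G_{\rho_n}$ exists throughout level $n$, and if at the base point
$\vev{F_{\rho_n}}=0$ and $Z_n=\vev{\tQ_{\rho_n}Q_{\rho_n}}\ne0$. In this case we
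set
\begin{align*}
\omega_n(X)&=\vev{\{X\}_n}\ \text{at the base point},\qquad X^\circ=X-\omega_n(X),\\
\bx_n&=\big(\hF_n-\rho_n^{-1}(z-e_n+r+H_f),\ \ \{1\}_n-1,\ \ \{1,1\}_n\big),\\
d_n&=\sup\max\big(\|\{X^\circ\}_n\|,\ \|\{X^\circ,Y\}_n\|,\ \|\{Y,X^\circ\}_n\|\big),\\
\kappa_n&=|Z_n|^{-1}\|\tQ_{\rho_n}\|\,\|Q_{\rho_n}\| .
\end{align*}
The supremum runs over all observables with $\|X\|_*\le1$ and all vertices $Y$. We
say that $(I_n)$ holds if level $n$ is defined and
\[
\|\bx_n\|\le\eta,\qquad\|\omega_n\|\le2,\qquad\eps(1+d_n)\le\eta .
\]
\end{definition}

Thus $\bx_n$ measures the distance from the free field, and $d_n$ measures how far
observables are from acting as numbers.

\begin{lemma}\label{step}
Assume $(I_n)$. Then $G_\sigma$ exists in the step range, and
\begin{equation}\label{one}
\hF'=\tS\hF_nS,\qquad\{X\}'=\tS\{X\}_nS,\qquad
\{X,Y\}'=\tS\big(\{X,Y\}_n+\{X\}_n\,\hat g\,\{Y\}_n\big)S .
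\end{equation}
Here $\hat g=\rho_nZ_ng$, each factor carries its own parameters, and
\begin{equation}\label{gS}
\|\hat g\|\le8/\lambda,\qquad\|S-P_\sigma\|+\|\tS-P_\sigma\|\le K\eta .
\end{equation}
Level $n+1$ is defined, with $|e_{n+1}-e_n|\le K\eta\rho_{n+1}$ and
$|Z_{n+1}/Z_n-1|\le K\eta$.
\end{lemma}

\begin{proof}
On $\Ran(P_{\rho_n}-P_\sigma)$ we have $|z-e_n+r+H_f|\ge\rho_{n+1}/4$. A Neumann
series gives \eqref{gS}, and \eqref{comp} gives \eqref{one}. For
$\sigma=\rho_{n+1}$ and $r=0$ we obtain
$\lambda^{-1}\vev{\hF'}=(z-e_n)/\rho_{n+1}+O(K\eta)$. By Rouch\'e's theorem this
function has exactly one zero $e_{n+1}$. At this point,
$Z_{n+1}/Z_n=\vev{\{1\}'}=1+O(K\eta)$.
\end{proof}

Level $n+1$ lies in the step range, and on it
\begin{equation}\label{next}
\big(\hF_{n+1},\ \{X\}_{n+1},\ \{X,Y\}_{n+1}\big)
=\frac{Z_n}{Z_{n+1}}\big(\lambda^{-1}\hF',\ \{X\}',\ \lambda\{X,Y\}'\big).
\end{equation}
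Suppose that all $\sigma_i=\rho_{n+1}$ and all $r_i\le\rho_{n+1}$. The shifted
parameters $(\sigma_i-u,r_i+u)$, $0\le u\le\rho_{n+1}$, then stay in the step
range. So Lemma \ref{rec} applies to $Y=\hF'$ and to $Y=\{X\}'$, and gives
\begin{equation}\label{rec2}
\|Y\|\le\sup|\vev Y|+8\lambda\,\sup\max\big(\|\rho_nD_kY\|,\|\rho_n\tD_kY\|\big).
\end{equation}
The suprema are taken over the shifted parameters and over $k$. By Lemma \ref{der},
\begin{equation}\label{Dk}
\rho_nD_k\hF'=\{D_kU\}',\qquad
\rho_nD_k\{X\}'=\rho_n\{D_kX\}'-\{D_kU,X\}'-\{X,D_kU\}',
\end{equation}
and the same formulae hold for $\tD_k$.

\subsection{Observables Become Numbers}

\begin{lemma}\label{fact}
If $(I_n)$ holds, then
\[
d_{n+1}+\|\omega_{n+1}-\omega_n\|\le(C\lambda+K\eta)\,d_n+C\kappa_n\rho_{n+1}^\theta .
\]
\end{lemma}

\begin{proof}
Let $\|X\|_*\le1$. We write $\delta$ for any bound of the form of the right side.

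\emph{Step 1: double brackets.} Every vertex has the form $Y=y+Y_1$, with
$y\in\{0,1\}$ and $\|Y_1\|_*\le\eps$. Writing $Y_1=\omega_n(Y_1)+Y_1^\circ$ and
using $(I_n)$, we get
\begin{equation}\label{Y}
\{Y\}_n=y+O(\eta),\qquad\{1,Y\}_n=O(\eta),\qquad\{Y,1\}_n=O(\eta).
\end{equation}
Suppose that $y=0$, or that all cutoffs are equal, so that $\hat gP_\sigma=0$. In
both cases $\|\hat g\{Y\}_nS\|+\|\tS\{Y\}_n\hat g\|\le K\eta$. Then \eqref{one} gives
\begin{equation}\label{dbl}
\lambda\|\{X^\circ,Y\}'\|+\lambda\|\{Y,X^\circ\}'\|\le(C\lambda+K\eta)\,d_n .
\end{equation}

\emph{Step 2: vacuum expectations.} The function $\vev{\{X^\circ\}_n}$ vanishes at
the base point. Move $z$ and the $r_i$ to values in the step range. The change of
the middle factor $X^\circ(z,r_2)$ contributes at most $C\kappa_n\rho_{n+1}^\theta$,
by the H\"older condition and Cauchy's estimate. By Lemma \ref{der}, derivatives of
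the outer factors produce the terms $-\rho_n^{-1}\{\partial H,X^\circ\}_n$ and
$-\rho_n^{-1}\{X^\circ,\partial H\}_n$. Along a path of length $C\rho_{n+1}$ they
contribute at most $C\lambda d_n$. By \eqref{gS}, inserting $\tS$ and $S$ changes
the vacuum expectation by at most $K\eta d_n$. Hence
$|\vev{\{X^\circ\}'}|\le\delta$ in the whole step range.

\emph{Step 3: single brackets.} Apply \eqref{rec2} to $\{X^\circ\}'$. The term
$\rho_n\{D_kX\}'$ of \eqref{Dk} contributes at most $C\kappa_n\rho_{n+1}$. The other
two terms are bounded by \eqref{dbl} with $y=0$. Thus $\|\{X^\circ\}'\|\le\delta$ on
level $n+1$.

\emph{Step 4: the new functional.} At the new base point,
\[
\omega_{n+1}(X)-\omega_n(X)=\frac{Z_n}{Z_{n+1}}\,\vev{\{X^\circ\}'},
\]
which is at most $\delta$ in modulus. By \eqref{one}, \eqref{gS} and \eqref{Y}, the
operators $\{1\}'$, $\lambda\{1,Y\}'$ and $\lambda\{Y,1\}'$ are $O(1)$. Replacing
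$\omega_n(X)$ by $\omega_{n+1}(X)$ in Step 3 and in \eqref{dbl} therefore adds only
a term $\delta$. Now \eqref{next} gives $d_{n+1}\le\delta$.
\end{proof}

\subsection{Comparison of Two Families}

Let $\bc_n$ be the collection of the numbers $\omega_n(\partial_zU)$,
$\omega_n(\partial_rU)$, $\omega_n(D_kU)$ and $\omega_n(\tD_kU)$, $|k|\le\rho_n$,
with the supremum norm. Given two families $H^{(1)},H^{(2)}$, we write $\Delta$ for
the difference of corresponding quantities. Functions of $z$ are compared at equal
values of $z-e_n$, and quantities of level $n+1$ at equal values of $z-e_{n+1}$.

\begin{lemma}\label{cmp}
If both families satisfy $(I_n)$, then
\begin{multline}\label{cmp1}
\|\Delta\bx_{n+1}\|+\frac{|\Delta(e_{n+1}-e_n)|}{\rho_{n+1}}
+\Big|\Delta\frac{Z_{n+1}}{Z_n}\Big|\\
\le(C\lambda+K\eta)\|\Delta\bx_n\|+K\|\Delta\bc_n\|+K\sum_{i=1,2}\eps^{(i)}d_n^{(i)} .
\end{multline}
\end{lemma}

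\begin{proof}
Call a quantity \emph{controlled} if its difference has a bound of the form of the
right side of \eqref{cmp1}. Let $\partial\in\{\partial_z,\partial_r,D_k,\tD_k\}$. By
the definition of $d_n$ and by \eqref{one},
\begin{equation}\label{repl}
\{\partial U\}=\omega_n(\partial U)\{1\}+O(K\eps d_n),\qquad
\{\partial U,1\}=\omega_n(\partial U)\{1,1\}+O(K\eps d_n),
\end{equation}
and likewise for $\{1,\partial U\}$. This holds on level $n$ and in the step range.

\emph{Step 1: nonlinear terms.} Fix the parameters. By \eqref{one}, the operators
$\hF'$, $\{1\}'$ and $\{1,1\}'$ are holomorphic functions of finitely many values of
$\bx_n$. These functions are the same for both families, and they are bounded by
$K$ for $\|\bx_n\|<\lambda/8$. Their differences are thus at most
$K\|\Delta\bx_n\|$. Since $\hat gP_\sigma=P_\sigma\hat g=0$ and
$P_\sigma\Omega=\Omega$, the functions
\[
\vev{\hF'-\hF_n},\qquad\vev{\{1\}'-\{1\}_n},\qquad
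\{1,1\}'-P_\sigma\{1,1\}_nP_\sigma
\]
vanish to second order at $\bx_n=0$. In the third one, all cutoffs are taken equal
to $\sigma$. By Cauchy's estimate, the differences of these three functions are at
most $K\eta\|\Delta\bx_n\|$. In particular, $\lambda\{1,1\}'$ is controlled when all
cutoffs are equal.

\emph{Step 2: vacuum expectations.} Let $|z-e_n|<\frac34\rho_{n+1}$ and
$0\le r_i\le2\rho_{n+1}$. Such a point is joined to the base point by a segment of
length at most $C\lambda\rho_n$. At the base point, $\vev{\{1\}_n}=1$ and
$\vev{\hF_n}=0$ for both families.

The derivatives of $\{1\}_n$ are sums of the terms $-\rho_n^{-1}\{\partial H,1\}_n$
and $-\rho_n^{-1}\{1,\partial H\}_n$, where $\partial H=1+\partial U$. We insert
\eqref{repl} and integrate along the segment. This shows that $\vev{\{1\}_n}$ is
controlled; the length of the segment supplies the factor $C\lambda$. Next,
\[
\rho_n\,\partial\vev{\hF_n}=\big(1+\omega_n(\partial U)\big)\vev{\{1\}_n}+O(K\eps d_n),
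\qquad\partial=\partial_z,\partial_r .
\]
A second integration shows that $\lambda^{-1}\vev{\hF_n}$ is controlled. By Step 1,
so are $\vev{\{1\}'}$ and $\lambda^{-1}\vev{\hF'}$.

\emph{Step 3: operators.} By \eqref{Dk} and \eqref{repl}, $\rho_nD_k\hF'$ and
$\rho_nD_k\{1\}'$ are sums of terms $\omega_n(D_kU)\{1\}'$ and
$-\omega_n(D_kU)\{1,1\}'$, up to $O(K\eps d_n)$. Since $|\omega_n(D_kU)|\le2\eta$,
their differences are at most
\[
K\eta\|\Delta\bx_n\|+K\|\Delta\bc_n\|+K\sum_i\eps^{(i)}d_n^{(i)} .
\]
The same holds for $\tD_k$. The relation \eqref{PT} is linear, so \eqref{rec2}
applies to $\Delta\hF'$ and $\Delta\{1\}'$. Hence $\lambda^{-1}\hF'$ and $\{1\}'$ are
controlled for $\sigma_i=\rho_{n+1}$ and $r_i\le\rho_{n+1}$.

\emph{Step 4: the new base point.} For these parameters, consider
$\lambda^{-1}\hF'$, $\{1\}'$ and $\lambda\{1,1\}'$ as functions of
$\zeta=(z-e_n)/\rho_{n+1}$. They are holomorphic and $O(1)$ for $|\zeta|<3/4$, and
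so have Lipschitz constant $C$ for $|\zeta|\le5/8$. At $r=0$, the derivative of
$\lambda^{-1}\vev{\hF'}$ on that disc is $1+O(K\eta)$. Its zero
$(e_{n+1}-e_n)/\rho_{n+1}$ is therefore controlled. So is $Z_{n+1}/Z_n$, which is
the value of $\vev{\{1\}'}$ at that zero. Finally, \eqref{next} shows that
$\bx_{n+1}$ is controlled. Only constants $C$ are lost in this step.
\end{proof}

\section{Iteration of the Renormalization Step}\label{S5}

\subsection{Choice of the Parameters}

Put $\varsigma=\min(\nu,\theta-\nu)/10$. We first choose $\lambda$ small and then
$\eta$ small, so that the constants of Section \ref{S4} satisfy
\[
C\lambda+K\eta\le\tfrac12\lambda^\nu,\qquad(1-K\eta)^{-1}\le\lambda^{-\varsigma}.
\]
One more condition on $\lambda$, which involves only constants $C$, appears in the
next proof. The number $\eps_0$ is chosen last. We make these choices so that they
also serve for $N=1$ and for the van Hove families of size $C\eps_0$ used below.

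\subsection{Inductive Construction}

\begin{theorem}\label{iter}
If $\eps\le\eps_0$, then $(I_n)$ holds for all $n$, and
\begin{gather}
\|Q_{\rho_n}\|,\ \|\tQ_{\rho_n}\|,\ |Z_n|,\ |Z_n|^{-1}\le C\rho_n^{-\varsigma},
\qquad d_n\le C\rho_n^\nu,\label{a}\\
\|\bx_n\|+\rho_n^{-1}|e_{n+1}-e_n|+|Z_{n+1}/Z_n-1|\le K\eps .\label{b}
\end{gather}
The limits $E=\lim e_n$ and $\omega=\lim\omega_n$ exist, with
$|E-e_n|\le K\eps\rho_n$ and $\|\omega-\omega_n\|\le C\rho_n^\nu$. For every
observable $X$,
\begin{equation}\label{c}
\|\{X-\omega(X)\}_n\|\le C\rho_n^\nu\,\|X\|_* .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Induction basis.} By \eqref{zero} and Rouch\'e's theorem, level $0$ is
defined. Moreover $e_0$, $Z_0-1$ and $\bx_0$ are $O(\eps)$, while $d_0\le C$ and
$\|\omega_0\|\le1+C\eps$. So $(I_0)$ holds.

\emph{Induction step.} Assume $(I_j)$ for $j\le n$. By Lemma \ref{step} and
\eqref{comp}, each of the first four quantities in \eqref{a} grows by a factor of
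at most $\lambda^{-\varsigma}$ per step. This proves their bounds up to level $n+1$.
In particular $\kappa_j\rho_{j+1}^\theta\le C\rho_{j+1}^\nu$, and Lemma \ref{fact}
gives
\[
d_{j+1}+\|\omega_{j+1}-\omega_j\|\le\tfrac12\lambda^\nu d_j+C\rho_{j+1}^\nu,
\qquad j\le n .
\]
Hence the left side is at most $C_1\rho_{j+1}^\nu$, with $C_1$ independent of
$\lambda$ and $n$. We require $C_1\lambda^\nu/(1-\lambda^\nu)\le1/2$. Then
$\|\omega_{n+1}\|\le2$.

Now apply Lemma \ref{cmp} to $H$ and the free family $U=0$. For the latter,
$\eps$, $e_j$, $\bx_j$ and $\bc_j$ vanish, and $Z_j=1$. The right side of
\eqref{cmp1} is then at most $\frac12\|\bx_j\|+K\eps$. This proves \eqref{b}, and it
gives $\|\bx_{n+1}\|\le K\eps$ with $K$ independent of $n$. For small $\eps_0$ we
obtain $(I_{n+1})$.

The statements on $E$ and $\omega$ follow by summation. Together with
$d_n\le C\rho_n^\nu$, they give \eqref{c}.
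\end{proof}

\begin{corollary}\label{univ}
Let two admissible families of size $\eps\le\eps_0$ have the same $b$ and $c$.
Suppose that $|\Delta q(k)|+|\Delta\tilde q(k)|\le M|k|^\beta$ for $|k|\le1$, where
$0<\beta\le\nu$. Then
\[
\|\Delta\bx_n\|+\rho_n^{-1}|\Delta(e_n-E)|+|\Delta(Z_{n+1}/Z_n)|
\le K(M+\eps)\rho_n^\beta .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{iter}, the right side of \eqref{cmp1} is at most
$\frac12\lambda^\nu\|\Delta\bx_n\|+K(M+\eps)\rho_n^\beta$. Iterate, starting from
$\|\Delta\bx_0\|\le C\eps$, and sum the increments of $e_n$.
\end{proof}

\section{The Renormalization Flow}\label{S6}

\subsection{Construction and Semigroup Property}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\sigma=e^{-s}$ and choose $n$ with $\rho_{n+1}<\sigma\le\rho_n$. By \eqref{b},
\eqref{comp} and a Neumann series, $F_\sigma(H(z))$ exists for $|z-e_n|<\sigma/2$,
and
\[
F_\sigma(H(z))=Z_n\big(z-e_n+H_f+O(K\eps\sigma)\big).
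\]
Its vacuum expectation has exactly one zero $\be_s$ within distance $\sigma/4$ of
$E$, and $|\be_s-E|\le K\eps\sigma$. Let $\bZ_s$ be the derivative of the vacuum
expectation at $\be_s$. Cauchy's estimate gives $\bZ_s=Z_n(1+O(K\eps))$. Together
with \eqref{b}, this proves the bounds in the theorem.

To define $\Phi_t$, let $0\le t\le1$. Let $\bH$ be any holomorphic family on
$|z|<1/4$ for which $\sup\|\bH(z)-z-H_f\|$ is below a small absolute constant. Then
$F_{e^{-t}}(\bH(z))$ exists for $|z|<e^{-t}/4$. Its vacuum expectation has exactly
one zero $z_0$ with $|z_0|<e^{-t}/8$, and its derivative $Z$ there is not zero. Set
\[
\Phi_t(\bH)(z)=Z^{-1}\,\hR_t\big(\bH(z_0+e^{-t}z)\big),\qquad|z|<1/8 .
\]
We identify a holomorphic family with its analytic continuation. By \eqref{comp},
\[
F_{e^{-t}}(\bH_s(z))=\bZ_s^{-1}e^s\,\Gamma_s
F_{e^{-s-t}}\big(H(\be_s+e^{-s}z)\big)\Gamma_s^* .
\]
For $\bH=\bH_s$ we therefore have $z_0=e^s(\be_{s+t}-\be_s)=O(K\eps)$ and
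$Z=\bZ_{s+t}/\bZ_s$. This says that $\Phi_t(\bH_s)=\bH_{s+t}$. For $t>1$ we define
$\Phi_t$ by composition. On the orbits, the result does not depend on how $t$ is
subdivided.
\end{proof}

\subsection{The Resolvent}

\begin{lemma}\label{res}
Let $\zeta\in\Sigma\cup\{0\}$, $r\ge0$ and $\rho_{n+1}<4(|\zeta|+r)\le\rho_n$. Then
$H(E+\zeta,r)$ is invertible, and
\begin{gather}
H(E+\zeta,r)^{-1}=G_1+\sum_{j=0}^nQ_{\rho_j}\,g_j\,\tQ_{\rho_j},\qquad
\|g_j\|\le\frac K{\rho_j|Z_j|},\label{exp}\\
Z_n(\zeta+r)\,\vev{H(E+\zeta,r)^{-1}}
=\frac{\zeta+r}{\rho_n}\,\vev{\hF_n^{-1}}=1+O(K\eps).\label{vac}
\end{gather}
In particular, $\vev{H(E+\zeta)^{-1}}\to\infty$ as $\zeta\to0$ in $\Sigma$.
\end{lemma}

\begin{proof}
The point $(E+\zeta,r)$ belongs to all levels $j\le n$, and
$|\zeta+r+H_f|\ge\rho_n/K$. By \eqref{b},
$\hF_n=\rho_n^{-1}(\zeta+r+H_f)+O(K\eps)$, so $\hF_n$ is invertible. Now use
\eqref{inv}, \eqref{comp} and \eqref{gS}, with $g_n=F_{\rho_n}^{-1}$. The last
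statement follows from $|Z_n|\le C\rho_n^{-\varsigma}$.
\end{proof}

\begin{lemma}\label{hove}
Let $V$ have the form \eqref{vH}. Suppose that $|b-1|,|c-1|,|q|,|\tilde q|\le2\eps$
and that $q,\tilde q$ are supported in $|k|\le3$. Then its threshold $E_V$ is $0$,
and $\vev{V(z)^{-1}}=c^{-1}\mathfrak m(bz/c)$ for $z\in\Sigma$.
\end{lemma}

\begin{proof}
The Dyson series and Wick's theorem give
\[
\log\vev{e^{-t\mathsf L}}=-t\int|k|f\tilde f\,dk
+\int_0^t\!\!\int_0^{t_1}\!\!\int|k|^2f\tilde f\,e^{-(t_1-t_2)|k|}\,dk\,dt_2\,dt_1
=-\Psi(t).
\]
So the asserted formula holds for large real $z$.

For $|\arg t|\le\pi/3$ we have $|t\Psi'(t)|\le C\eps^2$ and
$|\Psi(t)|\le C\eps^2\log(2+|t|)$. Rotating the path of integration continues
$\mathfrak m$ to $|\arg\zeta|<5\pi/6$. For $\zeta>0$,
\[
\zeta\,e^{\Psi(1/\zeta)}\,\mathfrak m(\zeta)
=\int_0^\infty e^{-t}e^{\Psi(1/\zeta)-\Psi(t/\zeta)}\,dt=1+O(\eps^2).
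\]
Hence $\mathfrak m(\zeta)\to\infty$ as $\zeta\downarrow0$.

The function $\vev{V(E_V+\zeta)^{-1}}$ is holomorphic at every $\zeta\ne0$ with
$|\arg\zeta|\le3\pi/4$. This follows from Lemma \ref{res} for $|\zeta|\le1/4$, and
from a Neumann series otherwise. The two sides of the formula therefore agree for
$\operatorname{Re}z>\max(0,\operatorname{Re}E_V)$. If $\operatorname{Re}E_V<0$, the
left side is regular at $0$ while the right side is unbounded there. If
$\operatorname{Re}E_V\ge0$ and $E_V\ne0$, the right side is regular at $E_V$ while
the left side is unbounded there. So $E_V=0$, and the formula extends to $\Sigma$.
\end{proof}

\subsection{The Infrared Limit}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\rho_{n+1}<e^{-s}\le\rho_n$, the family $\bH_s$ is obtained from $\bx_n$ by a
Neumann series, a shift to a simple zero, and a normalization. As in Steps 1 and 4
of Lemma \ref{cmp}, Cauchy's estimate gives, for any two families,
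\begin{equation}\label{lip}
\sup_{|z|<1/4}\|\Delta\bH_s(z)\|\le K\|\Delta\bx_n\| .
\end{equation}

(a) The vertices of $V$ are numbers, so $V$ and $H$ have the same parameters
\eqref{data}. Apply \eqref{lip} and Corollary \ref{univ} with $M=0$ and $\beta=\nu$.

(b) For $0\le t\le1$, let $V^t$ be the van Hove family with parameters $b,c$ whose
couplings are $q_0(k/|k|)$ and $\tilde q_0(k/|k|)$ on $|k|\le e^t$. Then
$V^t(z)=e^t\,\Gamma_tV^0(e^{-t}z)\Gamma_t^*$. Both families have threshold $0$ by
Lemma \ref{hove}, so their flows satisfy $\bV^t_s=\bV^0_{s+t}$. Their couplings agree
for $|k|\le1$. Corollary \ref{univ} and \eqref{lip} thus give
\[
\|\bV^0_{s+t}-\bV^0_s\|\le K\eps e^{-\nu s},\qquad0\le t\le1 .
\]
It follows that $\bV_s^0$ converges, at this rate, to a limit $\bH_\infty$. The limit
is a fixed point because $\Phi_t$ is continuous. Comparing $H$ with $V^0$ in the same
way, we obtain $\bH_s=\bH_\infty+O(e^{-\beta s})$.

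If $q_0=\tilde q_0=0$ almost everywhere, then $\bH_\infty=z+(c/b)H_f$. In general,
let $n\ge1$. By Lemmas \ref{der} and \ref{step}, the one-particle component of
$F_{\rho_n}(V^0(z))\Omega$ is
\[
|k|^{-1/2}q_0(k/|k|)\,\vev{\tQ_{\rho_n-|k|}(z,|k|)\,Q_{\rho_n}(z,0)}
=|k|^{-1/2}q_0(k/|k|)\,Z_n\big(1+O(K\eta)\big)
\]
for $|k|\le\rho_n$. So the one-particle component of $\bH_\infty(0)\Omega$ has norm
at least $\frac12\|q_0\|_{L^2(S^2)}$. The same holds for $\bH_\infty(0)^*$ and
$\tilde q_0$. For a function of $H_f$, both components vanish.
\end{proof}

\subsection{The Threshold}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
The statements on invertibility follow from Lemma \ref{res}. Compare $H$ with $V$.
By Corollary \ref{univ}, the ratio of their factors $Z_n$ converges to a nonzero
limit, with error $O(\rho_n^\nu)$. By the same corollary, their expressions
\eqref{vac} differ by $O(\rho_n^\nu)$. Lemma \ref{hove} now gives the first formula.

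Under \eqref{lim} we have $\Psi(t)=\int_0^1(\gamma+O(u^\beta))(1-e^{-tu})\,du/u$.
Therefore
\[
\Psi(t)=\gamma\log t+c_0+O(|t|^{-\beta}),\qquad|t|\ge1,\quad|\arg t|\le\pi/3,
\]
with a constant $c_0$. For small $\eps_0$ we have $|\gamma|+\nu<1$. Inserting the
expansion into \eqref{m}, along a rotated path, gives
\[
\mathfrak m(\zeta)=e^{-c_0}\,\Gamma(1-\gamma)\,\zeta^{\gamma-1}\big(1+O(|\zeta|^\beta)\big),
\qquad|\arg\zeta|\le4\pi/5,
\]
where $\Gamma$ is Euler's function. The second formula follows.
\end{proof}

For part (b) we need a soft boson formula. It is a version of the pull-through
argument of \cite{F} that does not use self-adjointness.

\begin{lemma}\label{softb}
Let $\zeta,r\in[0,1/16]$ and $z=E+\zeta$. Let $\psi\in\cH_+$ satisfy
$H(z,r)\psi\in\CC\Omega$. Then, for almost every $|k|\le1/8$,
\[
\big\|a(k)\psi+f(k)\big(\psi-H(z,r+|k|)^{-1}H(z,r)\psi\big)\big\|
\le K|k|^{-3/2+\nu-\varsigma}\,\|\psi\|_+ .
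\]
\end{lemma}

\begin{proof}
Choose $n$ with $\rho_{n+1}<4(\zeta+r+|k|)\le\rho_n$. Since $G_{\rho_j}\Omega=0$, we
have $\psi=Q_{\rho_j}(z,r)\psi$ for $j\le n$. The case $j=0$ shows that
$a(k)\psi\in\cH_+$ for almost every $k$. So \eqref{PT} gives
\[
H(z,r+|k|)\,a(k)\psi=-|k|^{-1/2}D_kU(z,r)\psi .
\]
The vector to be estimated therefore equals $-|k|^{-1/2}H(z,r+|k|)^{-1}Y\psi$, where
\begin{align*}
Y&=D_kU(z,r)-\frac{q(k)}{c|k|}\big(H(z,r+|k|)-H(z,r)\big)\\
&=\big(D_kU(z,r)-\omega(D_kU)\big)
-\frac{q(k)}c\int_0^1\big(\partial_rU(z,r+t|k|)-\omega(\partial_rU)\big)\,dt .
\end{align*}
By \eqref{c}, $\|\tQ_{\rho_j}(z,r+|k|)\,Y\,Q_{\rho_j}(z,r)\|\le C|Z_j|\rho_j^\nu$. Now
\eqref{exp} and \eqref{a} yield
\[
\|H(z,r+|k|)^{-1}Y\psi\|\le K\sum_{j\le n}\rho_j^{\nu-\varsigma-1}\|\psi\|_+
\le K|k|^{\nu-\varsigma-1}\|\psi\|_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
The integral condition means that $f\in L^2$.

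For necessity we argue as in \cite{DG}. Let $H(E)\psi=0$, and choose $n$ with
$\psi^{(n)}\ne0$. By Lemma \ref{softb}, the function
$\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)+f(k)\psi^{(n)}$ is square integrable near $k=0$.
Hence $f\in L^2$.

Conversely, let $f\in L^2$. Fix $\tau=\rho_j\le1/32$, with $j$ large. Put
$\psi_{\zeta,r}=H(E+\zeta,r)^{-1}\Omega$. For $\zeta>0$, let $r(\zeta)$ maximize
$\|P_\tau\psi_{\zeta,r}\|$ over $r\in[0,1/16]$, and let $\psi=\psi_{\zeta,r(\zeta)}$. By
Lemma \ref{res}, the maximum tends to infinity as $\zeta\downarrow0$, while
$\psi_{\zeta,r}$ stays bounded for $r$ away from $0$. So $r(\zeta)\to0$. For small
$\zeta$ we then have $\psi=Q_{\rho_j}\psi$, and therefore
$\|\psi\|_+\le C\tau^{-\varsigma}\|P_\tau\psi\|$. Lemma \ref{softb} and the choice of
$r(\zeta)$ give
\begin{align}
\|P_\tau\psi\|^2-|\la\Omega,\psi\ra|^2&\le\int_{|k|\le\tau}\|P_\tau a(k)\psi\|^2\,dk\notag\\
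&\le\|P_\tau\psi\|^2\int_{|k|\le\tau}
\big(2|f(k)|+K\tau^{-\varsigma}|k|^{-3/2+\nu-\varsigma}\big)^2dk
\le\tfrac12\|P_\tau\psi\|^2 .\label{num}
\end{align}
The last inequality holds for large $j$ because $\nu>2\varsigma$. Thus
$\la\Omega,\psi\ra\to\infty$ as $\zeta\downarrow0$, and the vectors
$\psi/\la\Omega,\psi\ra$ stay bounded in $\cH_+$. Any weak limit point $\psi_0$ of these
vectors satisfies $H(E)\psi_0=0$ and $\la\Omega,\psi_0\ra=1$.

Every null vector $\psi$ of $H(E)$ also satisfies $\psi=Q_{\rho_j}\psi$ and
\eqref{num}. It therefore vanishes if $\la\Omega,\psi\ra=0$. So the null space has
dimension one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SB}]
Take $\varphi$ as the first basis vector, and put
$H(z,r)=e^{i\vartheta}(\mathsf H-\mathcal E_0)+z+r$. A change of the unit of energy
only rescales $H_{\rm at}$ and $\Lambda$. So we may assume that
$A=e^{i\vartheta}(H_{\rm at}-\mathcal E_0)$ satisfies our spectral condition. We have
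\[
\partial_zU=\partial_rU=0,\qquad
D_kU=\tD_kU=\mathsf g\,B\exp\big(-e^{-2i\vartheta}k^2/\Lambda^2\big),
\]
and all second commutators vanish. Hence $H$ is admissible of size $O(|\mathsf g|)$.
Moreover $b=c=1$, and \eqref{lim} holds with $q_0=\tilde q_0=\mathsf g\,\omega(B)$.

The numbers $e_n$ are simple zeros of functions holomorphic in $(z,\mathsf g)$. So
$e_n$ and $\omega_n(B)$ are holomorphic in $\mathsf g$, and so are their uniform
limits. Set $\mathcal E=\mathcal E_0-e^{-i\vartheta}E$ and $\mathcal B=\omega(B)$, and
apply Theorem \ref{T3}.
\end{proof}

\begin{remark}\label{neg}
Theorem \ref{T1} fails for $-1<\mu<0$. Indeed, its conclusion implies
\[
\big|\vev{H(\be_s+e^{-s}/8)^{-1}}\big|\asymp e^s/|\bZ_s|\to\infty .
\]
Take $H(z)=z+\mathsf L$ with $f=\tilde f=\eps|k|^{-3/2+\mu/2}$ on $|k|\le1$. Then
$\mathsf L$ is self-adjoint, and $\operatorname{Re}\Psi(it)\asymp|t|^{-\mu}$ for large
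real $|t|$. So $\vev{e^{-it\mathsf L}}=e^{-\Psi(it)}$ is integrable, and
$\vev{H(z)^{-1}}$ is bounded on the whole resolvent set.
\end{remark}

\section{Operators Given by Kernels}\label{S7}

\subsection{The Critical Case}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
We remove the sharp initial cutoff by one smooth Feshbach--Schur map. Choose smooth
functions $\chi,\bar\chi$ with $\chi^2+\bar\chi^2=1$, such that $\chi=1$ on $[0,1/3]$
and $\chi=0$ on $[2/5,\infty)$. For $|z|<1/4$ put
$R(u)=1_{[0,1]}(u)\,\bar\chi(u)^2/(z+u)$. With $\chi$ and $R$ evaluated at $H_f$, set
\[
Q_\chi=\sum_{L\ge0}(-RW)^L\chi,\qquad H_\chi=z+H_f+\chi WQ_\chi .
\]
Then $HQ_\chi=\chi H_\chi$.

\emph{Step 1: the two flows agree.} Let $\sigma\le1/8$. Since $P_\sigma R=0$, the
operator $\oP_\sigma H_\chi\oP_\sigma$ is the smooth Feshbach--Schur image of
$\oP_\sigma H\oP_\sigma$. An operator is invertible exactly when its smooth image is
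\cite{BCFS,GH}. So $F_\sigma(H)$ and $F_\sigma(H_\chi)$ exist simultaneously. For
$\psi\in\cF_\sigma$, the vector $\varphi=Q_\chi Q_\sigma(H_\chi)\psi$ satisfies
$P_\sigma\varphi=\psi$ and $H\varphi=F_\sigma(H_\chi)\psi$. Applying $\tQ_\sigma(H)$
gives $F_\sigma(H)=F_\sigma(H_\chi)$. We define, on all of $\cF$,
\[
H'(z)=8\,\Gamma_{\log8}\,H_\chi(z/8)\,\Gamma_{\log8}^*,\qquad|z|<2 .
\]
It remains to prove admissibility.

\emph{Step 2: the kernels of $\chi WQ_\chi$.} We use Wick's theorem in the form of
\cite[Theorem 3.6]{BCFS}. In a term with $L$ factors $W$, let the $\ell$-th factor
have $m_\ell$ external and $p_\ell$ contracted creation operators. Let it have
$n_\ell$ external and $\tilde p_\ell$ contracted annihilation operators. Then
$\chi WQ_\chi$ has the form \eqref{W}, and its kernel $v'_{m,n}$ is the
symmetrization of
\[
\chi\Big(r+\sum_{i\le m}|k_i|\Big)\chi\Big(r+\sum_{i>m}|k_i|\Big)
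\sum_{L\ge1}(-1)^{L-1}\sum\ \prod_{\ell=1}^L
\binom{m_\ell+p_\ell}{p_\ell}\binom{n_\ell+\tilde p_\ell}{\tilde p_\ell}\sum_\pi I_\pi(r).
\]
The second sum runs over all indices with $\sum m_\ell=m$, $\sum n_\ell=n$ and
$\sum p_\ell=\sum\tilde p_\ell=:p$. The last sum runs over all pairings into $p$ lines.
Let $u_i$ be the modulus of the momentum of the $i$-th line. Then
\[
I_\pi(r)=\int_{(S^2)^p}\int_{[0,1]^p}\Xi(r,u)\prod_J
1\Big(r+t_J+\sum_{i\in J}u_i\le1\Big)\,du .
\]
Here $\Xi$ is the product of $u_1\cdots u_p$, of $L$ kernels $v$, and of $L-1$ factors
$\bar\chi^2/(z+\cdot)$. The index $J$ runs over the \emph{distinct nonempty} sets of
lines that pass over one of the factors $R$. The numbers $t_J\ge0$ depend only on the
external momenta. Constraints with the same $J$ have been merged. A factor $R$ that no
line passes over has argument at most $4/5$, so it imposes no constraint.

Put $\mathsf B=(C\eps)^L\xi^{m+n+2p}$. By hypothesis,
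\[
|\partial_r^j\Xi|\le\mathsf B\prod_iu_i\quad(j\le2),\qquad
|\partial_{u_i}\Xi|\le\mathsf B\prod_{i'\ne i}u_{i'} .
\]

\emph{Step 3: two derivatives in $r$.} Replace each indicator by
$\phi_J=\phi(r+t_J+\sum_{i\in J}u_i)$. Here $\phi$ is smooth and decreasing,
$0\le\phi\le1$, and $\phi=0$ on $[1,\infty)$. Differentiate at most twice in $r$. In a
term containing $\phi_J''$, integrate by parts in one variable $u_i$ with $i\in J$.
There are no boundary terms, because $\Xi=0$ at $u_i=0$ and $\phi_J'=0$ at $u_i=1$. We
are left with at most $CL^2$ terms. Each contains no derivative of $\phi$, or one factor
$\phi_J'$, or a product $\phi_J'\phi_{J'}'$ with $J\ne J'$.

In the last case we may choose $i\in J\setminus J'$ and $i'\in J'$, after exchanging
$J$ and $J'$ if necessary. Bound all other factors uniformly in $u_i$ and $u_{i'}$. Then
integrate first over $u_i$ and afterwards over $u_{i'}$, using $\int|\phi'|\le1$. In
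the second case one integration suffices. If a factor $\partial_{u_i}\Xi$ is present,
we use that variable $u_i$.

Each term is thus at most $C\mathsf B\,\mathcal I(\pi')$. Here $\pi'$ is $\pi$ with at
most two lines deleted, and $\mathcal I(\pi')$ is the integral of $\prod u_i$ over the
remaining lines under the constraints $\sum_{i\in J}u_i\le1$. The end points of the
deleted lines can be chosen in at most $(p+1)^4$ ways. Fix one choice, and let
$p_\ell',\tilde p_\ell'$ count the remaining contracted operators. By Wick's theorem,
with $h=|k|^{-1/2}1_{|k|\le1}$,
\[
\sum_{\pi'}\mathcal I(\pi')
=\Big\la\prod_\ell P_1\,a^*(h)^{p'_\ell}a(h)^{\tilde p'_\ell}P_1\Big\ra_\Omega
\le(4\pi)^p ,
\]
because $\|a(h)P_1\|\le\sqrt{4\pi}$. These bounds do not depend on $\phi$. We let
$\phi$ tend to the indicator function and obtain
$\sum_\pi\|I_\pi\|_{C^{1,1}}\le C^{L+p}\,\mathsf B$. The binomial coefficients
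contribute at most $2^{m+n+2p}$. For small $\eps$ and $\xi$, summing the geometric
series gives
\[
\|v'_{m,n}(z;\,\cdot\,;k)\|_{C^{1,1}}\le C\eps\,(C\xi)^{m+n}.
\]

\emph{Step 4: admissibility.} The kernels of $H'-z-H_f$ obey a bound of the same form.
They vanish unless $r$ plus the total energy of either group of momenta is at most $4$.
Define $U(z,r)$ by evaluating them at $H_f+r$. We use the Cauchy--Schwarz inequality
together with
\[
\int|k_1|\cdots|k_m|\,\|a(k_1)\cdots a(k_m)\psi\|^2\,dk\le\|H_f^{m/2}\psi\|^2 .
\]
It shows that a term of \eqref{W} with such a support has norm at most
$C^{m+n}\sup|v_{m,n}|$. The commutator $D_k$ replaces the sequence $(v_{m,n})$ by
$\big((m+1)v_{m+1,n}(z;r;k,\cdot)\big)$, and $\tD_k$ acts in the same way on the second
group of momenta. For small $\xi$, all the series required in Definition \ref{adm}
therefore converge and are $O(\eps)$. Derivatives in $z$ are bounded on $|z|<1$ by
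Cauchy's estimate.
\end{proof}

\subsection{The Subcritical Case}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
This part follows by iterating the estimates of \cite{BBF} more carefully. We use the
notation and numbering of the arXiv version. Let
$\eps_\ell=\|\underline w^{(\ell)}\|_\xi^{(I)}$ be the interaction norm after $\ell$
steps. The step lengths $\alpha$ lie in $[\alpha_-,\alpha_+]$, where $\mu\alpha_-\ge6$
and $\alpha_+\ge2\alpha_-$. We quote the following facts.
\begin{itemize}
\item[(i)] The numbers $\eps_\ell$ decay geometrically, and $\eps_\ell$ bounds the norm
of the interaction (Theorems VII.5 and III.10).
\item[(ii)] One step maps $w_{m,n}$ to
\[
e^{\alpha-3(m+n)\alpha/2}\big(w_{m,n}+\widetilde w_{m,n}^{(sym)}\big)
\big(Q_\alpha^{-1}(z);e^{-\alpha}r;e^{-\alpha}k\big),
\]
and $|dQ_\alpha^{-1}/dz|\le1$ (Theorem VI.12, Lemma V.5 and Theorem VII.3).
\item[(iii)] $\|\widetilde w_{m,n}\|^{(\infty)}+\|\widetilde w_{m,n}\|^{(\alpha)}
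\le C\eps_\ell^2(4\xi)^{m+n}$ (Theorems VI.6 and VI.11).
\end{itemize}
The substitution in (ii) multiplies the seminorm $\|\cdot\|^{(\infty)}$ by at most
$e^{\alpha-(1+\mu/2)(m+n)\alpha}$. The seminorm $\|\cdot\|^{(0)}$ after the substitution
is at most $e^{-\mu(m+n)\alpha/2}$ times the seminorm $\|\cdot\|^{(\alpha)}$ before it.
For $m+n\ge1$, both factors are at most $e^{-\mu(m+n)\alpha/2}$. Since
$4e^{-\mu\alpha/2}<1$, we obtain
\[
\eps_{\ell+1}\le e^{-\mu\alpha/2}\,\eps_\ell\,(1+C\eps_\ell).
\]
By (i), the product $\prod_\ell(1+C\eps_\ell)$ converges. Every $s\ge\alpha_-$ is a sum
of allowed step lengths, so $\|\mathbf W_s\|\le Ce^{-\mu s/2}$. For $s<\alpha_-$ the
bound of \cite{BBF} suffices.

For optimality, take $w_{0,0}=z+r$ and $w_{1,0}=\eps|k|^{-1/2+\mu/2}$, and let all other
kernels vanish. This interaction only raises the field energy, so the Feshbach--Schur
map is just the compression. Hence $\mathbf W_s=e^{-\mu s/2}\mathbf W_0$.
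\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} A. Abdesselam, D. Hasler, Analyticity of the ground state energy for
massless Nelson models, Commun. Math. Phys. 310 (2012), 511--536.
\bibitem{AHH} A. Arai, M. Hirokawa, F. Hiroshima, On the absence of eigenvectors of
Hamiltonians in a class of massless quantum field models without infrared cutoff,
J. Funct. Anal. 168 (1999), 470--497.
\bibitem{BBF} V. Bach, M. Ballesteros, J. Fr\"ohlich, Continuous renormalization group
analysis of spectral problems in quantum field theory, J. Funct. Anal. 268 (2015),
749--823; arXiv:1308.0911.
\bibitem{BBG} V. Bach, M. Ballesteros, J. Geisler, The spectral renormalization flow
based on the smooth Feshbach--Schur map: the introduction of the semi-group property,
arXiv:2508.07643.
\bibitem{BBKM} V. Bach, M. Ballesteros, M. K\"onenberg, L. Menrath, Existence of ground
state eigenvalues for the spin-boson model with critical infrared divergence and
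multiscale analysis, arXiv:1605.08348.
\bibitem{BCFS} V. Bach, T. Chen, J. Fr\"ohlich, I. M. Sigal, Smooth Feshbach map and
operator-theoretic renormalization group methods, J. Funct. Anal. 203 (2003), 44--92.
\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, Renormalization group analysis of
spectral problems in quantum field theory, Adv. Math. 137 (1998), 205--298.
\bibitem{C1} T. Chen, Operator-theoretic infrared renormalization and construction of
dressed 1-particle states in non-relativistic QED, thesis, ETH Z\"urich;
arXiv:math-ph/0108021.
\bibitem{C2} T. Chen, Infrared renormalization in non-relativistic QED and scaling
criticality, J. Funct. Anal. 254 (2008), 2555--2647.
\bibitem{D} J. Derezi\'nski, Van Hove Hamiltonians -- exactly solvable models of the
infrared and ultraviolet problem, Ann. Henri Poincar\'e 4 (2003), 713--738.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, Scattering theory of infrared divergent
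Pauli--Fierz Hamiltonians, Ann. Henri Poincar\'e 5 (2004), 523--577.
\bibitem{F} J. Fr\"ohlich, On the infrared problem in a model of scalar electrons and
massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.
\bibitem{GH} M. Griesemer, D. Hasler, On the smooth Feshbach--Schur map,
J. Funct. Anal. 254 (2008), 2329--2335.
\bibitem{HH} D. Hasler, I. Herbst, Ground states in the spin boson model,
Ann. Henri Poincar\'e 12 (2011), 621--677.
\bibitem{HHS} D. Hasler, B. Hinrichs, O. Siebert, On existence of ground states in the
spin boson model, arXiv:2102.13373.
\bibitem{PS} K. R. Parthasarathy, K. B. Sinha, Stochastic integral representation of
bounded quantum martingales in Fock space, J. Funct. Anal. 67 (1986), 126--151.
\bibitem{P} A. Pizzo, One-particle (improper) states in Nelson's massless model,
Ann. Henri Poincar\'e 4 (2003), 439--486.
\bibitem{R} J. Reker, Existence of resonances for the spin-boson model with critical
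coupling function, J. Math. Anal. Appl. 483 (2020), 123628.
\end{thebibliography}

\end{document}
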